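\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newtheorem{conj}[theo]{Conjecture}

\title{An elementary approach to the Lefschetz standard conjecture in degree $2$ for Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We give a simple proof of Voisin's theorem on the Lefschetz standard conjecture in degree $2$ for Lagrangian fibered hyper-K\"ahler manifolds. By adding points in the fibers, we write the symplectic form, on a generically finite cover, as a sum of forms coming from surfaces. Under the SYZ hypothesis, no restriction on the Picard number is needed. The same method proves Voisin's theorem on Lagrangian covered fourfolds without its genericity assumption.
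\end{abstract}

\section{Introduction}

Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$, with symplectic form $\sigma$, Beauville--Bogomolov form $q$ and an ample class $h$. In degree $2$, the Lefschetz standard conjecture \cite{kleiman} predicts that the inverse of
$$h^{2n-2}\cup:H^2(X,\mathbb{Q})\rightarrow H^{4n-2}(X,\mathbb{Q})$$
is induced by a codimension $2$ cycle with rational coefficients on $X\times X$. When $X$ has a Lagrangian fibration, Voisin \cite{voisin} related this to the following form of the SYZ conjecture.

\begin{conj}\label{syz}
Let $l'\in{\rm NS}(X)$ be a nonzero class on the boundary of the birational K\"ahler cone, with $q(l')=0$. Then some hyper-K\"ahler birational model $X'$ of $X$ has a Lagrangian fibration $X'\rightarrow B'$ such that a positive multiple of $l'$ is the pull-back of an ample class on $B'$.
\end{conj}

We prove the following statement.

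\begin{theo}\label{main}
Let $X$ be a projective hyper-K\"ahler manifold with a Lagrangian fibration $\pi:X\rightarrow B$. The Lefschetz standard conjecture in degree $2$ holds for $X$ in each of the following cases:
\begin{enumerate}
\item\label{c1} $X$ satisfies Conjecture \ref{syz};
\item\label{c2} $\rho(X)=2$ and the class $\theta$ of some effective divisor satisfies $q(\theta)<0$;
\item\label{c3} some uniruled prime divisor of $X$ dominates $B$.
\end{enumerate}
\end{theo}

Cases \ref{c1} and \ref{c2}, both with $\rho(X)=2$, form the main theorem of \cite{voisin} (Theorem 0.4 there). Case \ref{c3} is proved for fourfolds in \cite[Proposition 1.6]{voisin}.

A {\it Lagrangian covering} of $X$ is a pair of surjective morphisms $f:L\rightarrow B$, $\Phi:L\rightarrow X$ of smooth projective varieties, such that $\Phi$ maps the general fiber of $f$ generically finitely onto a Lagrangian subvariety. Our second statement is \cite[Theorem 0.8]{voisin}, without the hypothesis that $X$ be very general in moduli.

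\begin{theo}\label{four}
A projective hyper-K\"ahler fourfold with $\rho(X)=1$ which has a Lagrangian covering satisfies the Lefschetz standard conjecture in degree $2$.
\end{theo}

In the fibered case, Voisin builds the Lefschetz cycle by composing two relative Poincar\'e correspondences, whose actions $H^{4n-2}\rightarrow H^{2n}$ she computes. The second one has to be transported by a cycle acting as an isomorphism of cohomology rings. This cycle is provided by Huybrechts' work when there is a second fibration, and by a theorem of Rie{\ss} \cite{riess} when there is none. The same strategy is extended to all degrees in \cite{acls}, under assumptions on the singular fibers. Pairs of fibrations are also used in \cite{hs}, together with hyperholomorphic sheaves, to treat the OG10 deformation type.

Our proof uses none of these correspondences. It rests on one consequence of Stokes' formula (Proposition \ref{reduction}): to show that a $2$-form vanishing on the fibers of a fibration comes from surfaces, it is enough to do so on a subvariety which generates the Albanese varieties of the fibers. This settles at once the case of a one-parameter family of Lagrangian varieties, and it remains to find such a family dominating $B$. A second fibration provides one. Given a uniruled divisor instead, we start from the preimage of a curve in $B$ and push it along the rational curves until it dominates $B$. Besides classical facts, we only use the Fujiki relation and Huybrechts' description of the birational K\"ahler cone. The latter enters in the last step, to translate hypotheses \ref{c1} and \ref{c2} into geometry.

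Several ingredients come from earlier work. The reduction of the conjecture to surfaces is due to Charles \cite{charles}. The idea of decomposing $\sigma$ by means of the relative sum map is Voisin's, see \cite{triangle} and \cite[Proposition 1.6]{voisin}. Torsion points in the fibers were used by Lin \cite{lin} to produce constant cycle subvarieties, and the generic transversality of two Lagrangian fibrations is proved by Gong \cite{gong}. We include proofs of what we need from these sources. The main new step is the induction in Proposition \ref{uniruled}.

\begin{rema}{\rm The SYZ conjecture for nef classes is proved in the recent preprints \cite{em}, \cite{oai}. We do not use them.}
\end{rema}

Varieties are complex and irreducible, and $2$-forms are holomorphic.

\section{Two-forms coming from surfaces}

The following is a weak version of the surface decompositions of \cite{triangle}, also considered there.

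\begin{Defi}\label{def}
A $2$-form $\omega$ on a smooth projective variety $Y$ is of surface type if there are a smooth projective variety $T$, a surjective morphism $p:T\rightarrow Y$, finitely many morphisms $s_i:T\rightarrow S_i$ to smooth projective surfaces, and $2$-forms $\eta_i$ on $S_i$, such that
$$p^*\omega=\sum_i s_i^*\eta_i.$$
It is of surface type on a subvariety $W\subset Y$ if its pull-back to a desingularization of $W$ is of surface type.
\end{Defi}

By desingularizing dominant components of fiber products, one sees that these forms make up a vector space and are preserved by pull-back under any rational map of smooth projective varieties. Conversely, $\omega$ is of surface type if its pull-back under a dominant rational map is. Finally, if $\omega$ is of surface type on $W$, it is so on every subvariety of $W$, since the latter is dominated by a subvariety of a desingularization of $W$. We use these facts freely.

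\begin{prop}[cf.\ \cite{charles}]\label{criterion}
Let $X$ be a projective hyper-K\"ahler manifold. If $\sigma$ is of surface type, $X$ satisfies the Lefschetz standard conjecture in degree $2$.
\end{prop}

\begin{proof}
Cutting $T$ by general hyperplanes, we may assume $p$ generically finite. Then $(\deg p)\sigma=\sum_ip_*s_i^*\eta_i$. As $H^{2,0}(X)=\mathbb{C}\sigma$, one of the maps $u=p_*s_i^*$ satisfies $u(\eta_0)=\sigma$ for a $2$-form $\eta_0$ on $S=S_i$. Let $\lambda=h^{2n-2}\cup$ and $\eta={}^tu(\lambda\sigma)\in H^{2,0}(S)$. We have $\int_S\eta\,\overline{\eta_0}=\int_Xh^{2n-2}\sigma\overline{\sigma}\neq0$, so $\eta\neq0$ and
$$\int_Xh^{2n-2}u(\eta)\,\overline{\sigma}=\int_S\eta\,\overline{\eta}\neq0.$$
Thus the Hodge endomorphism $u\circ{}^tu\circ\lambda$ of $H^2(X,\mathbb{Q})=H^2(X,\mathbb{Q})_{tr}\oplus{\rm NS}(X)_\mathbb{Q}$ does not kill $\sigma$. It preserves both summands, and is invertible on the first, which is a simple Hodge structure. Adding products of divisors to $u\circ{}^tu$, we can change it arbitrarily on the second summand without changing it on the first. We get a codimension $2$ cycle $\Gamma$ such that $g=[\Gamma]^*\circ\lambda$ is invertible. By Cayley--Hamilton, $g^{-1}\in\mathbb{Q}[g]$, so $\lambda^{-1}=g^{-1}\circ[\Gamma]^*$ is algebraic.
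\end{proof}

Relations between $2$-forms will come from the following variant of Abel's theorem.

\begin{lemm}\label{abel}
Let $f:Y\rightarrow B$ be a smooth projective morphism of complex manifolds with connected fibers, and let $\omega$ be a closed $2$-form on $Y$ vanishing on the fibers. Let $s_i:T\rightarrow Y$ be finitely many holomorphic maps from a manifold $T$, with $f\circ s_i$ independent of $i$, and let $m_i$ be integers of sum $0$. If for every $t\in T$ the cycle $\sum_im_is_i(t)$ is trivial in the Albanese variety of its fiber, then $\sum_im_is_i^*\omega=0$.
\end{lemm}

\begin{proof}
After base change, we may assume that $T=B$ is a ball and that the $s_i$ are sections. Choose a smooth family of $1$-chains $\gamma_t$ in $Y_t$ with boundary $\sum_im_is_i(t)$. The functional $\int_{\gamma_t}$ on $H^0(Y_t,\Omega^1_{Y_t})$ lies in the period lattice and varies continuously. Subtracting a family of $1$-cycles, we may therefore assume that it is zero for all $t$.

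Integrating $\omega$ along the chains gives a $1$-form $\alpha$ on $B$, namely
$$\alpha(\xi)=\int_{\gamma_t}\omega(\tilde{\xi},\cdot)|_{Y_t},$$
where $\tilde\xi$ is a lift along $Y_t$ of the tangent vector $\xi$ at $t$. Since $\omega$ vanishes on $Y_t$, the integrand does not depend on the lift. It is holomorphic, because holomorphic lifts exist locally. Hence $\alpha=0$. As $\omega$ is closed, Stokes' formula gives $d\alpha=\pm\sum_im_is_i^*\omega$.
\end{proof}

\begin{prop}\label{reduction}
Let $Y$ be smooth and projective, let $f:Y\rightarrow B$ be a surjective morphism with connected fibers, and let $\omega$ be a $2$-form vanishing on the general fiber. Let $W\subset Y$ be a closed algebraic subset such that, for general $b$, $W_b$ is nonempty and the differences of its points generate the group ${\rm Alb}(Y_b)$. If $\omega$ is of surface type on each component of $W$, then $\omega$ is of surface type.
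\end{prop}

\begin{proof}
We work over a smooth dense open set $U\subset B$ over which $f$ is smooth and the hypotheses hold. Let $T_N$ be the algebraic set of tuples $(y,w_0,\ldots,w_{2N})\in Y_b\times W_b^{2N+1}$, $b\in U$, such that $y-\sum_i(-1)^iw_i$ is trivial in ${\rm Alb}(Y_b)$. The images of the countably many sets $T_N$ cover $f^{-1}(U)$, so a component of one of them dominates $Y$. On a smooth projective model of this component, with projections $p,s_0,\ldots,s_{2N}$ to $Y$, Lemma \ref{abel} gives
$$p^*\omega=\sum_i(-1)^is_i^*\omega.$$
Each $s_i$ takes values in $W$, so the right hand side is of surface type.
\end{proof}

\begin{coro}\label{curve}
A $2$-form on a smooth projective variety $Y$ which vanishes on the general fiber of a dominant rational map to a curve is of surface type.
\end{coro}

\begin{proof}
We may assume that $\dim Y>2$ and, by resolution and Stein factorization, that the map is a morphism with connected fibers. Take for $W$ a general complete intersection surface in $Y$. By the Lefschetz hyperplane theorem, the curve $W_b$ generates ${\rm Alb}(Y_b)$ for general $b$.
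\end{proof}

\section{Application to hyper-K\"ahler manifolds}

We call a subvariety of the hyper-K\"ahler manifold $X$ {\it good} if $\sigma$ is of surface type on it. By Proposition \ref{criterion}, both theorems will follow once $X$ itself is shown to be good.

\subsection{The case of a Lagrangian fibration}

Let $\pi:X\rightarrow B$ be a Lagrangian fibration, and let $l$ be the pull-back of an ample class on $B$, so that $q(l)=0$ and $q(h,l)>0$. Over a smooth dense open set $U\subset B$, the variety $X_U=\pi^{-1}(U)$ is a torsor under an abelian scheme $A\rightarrow U$. The next lemma is well known, see \cite{matsushita}, \cite{oguiso}.

\begin{lemm}\label{ample}
An effective divisor $D\subset X$ dominates $B$ if and only if $q(D,l)\neq0$. In this case it is ample on the general fiber. In particular, its intersection with that fiber is not invariant under a nontrivial one-parameter group of translations.
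\end{lemm}

\begin{proof}
Apply the Fujiki relation $\int_Xx^{2n}=c\,q(x)^n$, $c>0$ (see \cite{fujiki}), to $x+tl$. The coefficient of $t^n$ gives $\int_{X_b}x^n=c'q(x,l)^n$ with $c'>0$. Write $[D]=rh+\alpha$ with $r=q(D,l)/q(h,l)$, so that $q(\alpha,l)=0$. Then $\int_{X_b}(h+t\alpha)^n$ is independent of $t$, and $\alpha|_{X_b}=0$ by the Hodge index theorem. Thus $[D]|_{X_b}=rh|_{X_b}$, and the lemma follows.
\end{proof}

\begin{coro}\label{horizontal}
If a good subvariety $Y\subset X$ of dimension $n+1$ dominates $B$, then $X$ is good.
\end{coro}

\begin{proof}
Let $\eta$ be the generic point of $B$. The differences of points lying on a same component of the curve $Y_{\bar\eta}$ generate a nonzero abelian subvariety $K$ of $A_{\bar\eta}$. It is Galois invariant, hence defined over $\mathbb{C}(B)$. If $K\neq A_\eta$, pull back a nonzero effective divisor from $X_\eta/K$ and take its closure in $X$. This divisor contradicts Lemma \ref{ample}. So $K=A_\eta$, and Proposition \ref{reduction} applies with $W=Y$.
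\end{proof}

To find such a $Y$, we use Hamiltonian vector fields. Let $f$ be a holomorphic function near $b\in U$ with $df_b\neq0$, and define $v_f$ by
$$\sigma(v_f,\cdot)=\pi^*df.$$
Since $X_b$ is Lagrangian, $v_f$ is tangent to $X_b$, where it is a nonzero translation invariant vector field. Recall that a submanifold $V$ is coisotropic if $T_V^{\perp}\subset T_V$, the orthogonal being taken for $\sigma$. By definition of $v_f$,
\begin{equation}\label{tangent}
\mbox{$v_f$ is tangent to every coisotropic submanifold on which $f\circ\pi$ vanishes.}
\end{equation}

\begin{prop}\label{second}
Let $\pi':X\dashrightarrow B'$ be a dominant rational map with Lagrangian general fibers, which is not constant on the general fiber of $\pi$. Then $X$ is good.
\end{prop}

\begin{proof}
We claim that the fibers of $\pi$ and $\pi'$ through a general point $x$ are transverse (compare \cite[Section 2.2]{gong}, where Hamiltonian fields are used in the same way). Suppose not. Then $\pi$ has constant rank $<n$ on the germ at $x$ of the fiber of $\pi'$, so this germ is annihilated by $f\circ\pi$ for some $f$ as above, with $b=\pi(x)$. By (\ref{tangent}), $\pi'$ is constant along the orbit of $v_f$ through $x$. It is therefore constant on the Zariski closure $x+K_x$ of this orbit, where $K_x\subset A_b$ is a nonzero abelian subvariety.

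Fix a general $b$. As $A_b$ has countably many abelian subvarieties, $K_x$ takes the same value $K$ on a Zariski dense subset of $X_b$. Hence $\pi'|_{X_b}$ is $K$-invariant. Take a rational function on $B'$ whose pull-back to $X$ is not constant on the general fiber of $\pi$. The polar divisor of this pull-back cuts a nonzero $K$-invariant divisor on the general $X_b$, contradicting Lemma \ref{ample}. This proves the claim.

Now let $C\subset B'$ be a general curve through $\pi'(x)$, and let $Y$ be the closure of the component of $\pi'^{-1}(C)$ through $x$. It has dimension $n+1$, it is good by Corollary \ref{curve}, and it dominates $B$ by the claim. Corollary \ref{horizontal} applies.
\end{proof}

\begin{prop}\label{uniruled}
If a uniruled prime divisor $E\subset X$ dominates $B$, then $X$ is good.
\end{prop}

\begin{proof}
Choose a dominant generically finite morphism $\phi:Q\times\mathbb{P}^1\rightarrow E$, with $Q$ smooth and quasi-projective. Let $E^0\subset E$ be a smooth dense open set on which $\pi|_E$ is submersive, and each point of which is the image of a point where $\phi$ is \'etale. Shrink $U$ so that, for all $b\in U$, $E_b$ is an ample divisor of $X_b$ in which $E^0_b$ is dense.

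Call a subvariety $Y\subset X$ {\it admissible} if it is good, has dimension $n+1$, meets $X_U$, and satisfies $\sigma^2|_{Y_{\rm reg}}=0$. Its smooth locus is then coisotropic: $\sigma$ has rank $\leq2$ on $T_Y$, so its kernel $T_Y\cap T_Y^\perp$ has dimension at least $n-1=\dim T_Y^\perp$. The closure of the preimage of a curve in $U$ is admissible, by Corollary \ref{curve} and because its general tangent space contains an isotropic hyperplane.

Choose an admissible $Y$ for which $Z=\pi(Y)$ has maximal dimension. By Corollary \ref{horizontal}, it suffices to show that $Z=B$. Suppose that $Z\neq B$. Let $y\in Y$ be general and $b=\pi(y)$. A small analytic neighborhood $V$ of $y$ in $Y$ is smooth, submersive over $Z_{\rm reg}$, and lies over a ball in $U$. Choose a function $f$ on this ball which vanishes on $Z$ and has $df_b\neq0$, and put $v=v_f$. By (\ref{tangent}), $v$ is tangent to $V$.

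\medskip
{\bf Step 1}: {\it we may assume that $V$ contains a point $e\in E^0_b$ with $v(e)\notin T_{E,e}$.}
The ample divisor $E_b$ is not invariant under the flow of $v$, so $v$ is transverse to it at some point $e_0\in E^0_b$. The translate $V_b+(e_0-y)$ is tangent to $v$, hence meets $E_b$ transversally at $e_0$. Torsion points are dense in $A_b$ for the Euclidean topology. Thus, for some torsion point $a$ close to $e_0-y$, the translate $V_b+a$ meets $E^0_b$ at a point $e$ close to $e_0$, where $v$ is still transverse to $E$.

Let $m$ be the order of $a$, and extend $a$ to a section of $A[m]$ over the ball. The algebraic set
$$\{(x,x')\in (Y\cap X_U)\times_UX_U,\ m(x'-x)=0\}$$
is finite and \'etale over $Y\cap X_U$. Take its irreducible component containing the pairs $(x,x+a)$, $x\in V$. By Lemma \ref{abel}, the two projections pull $\sigma$ back to the same form on a desingularization of this component. The closure $Y_1$ of the image of the second projection is therefore admissible. It contains $V+a$ and satisfies $\pi(Y_1)=Z$. We replace $Y$ by $Y_1$ and $V$ by the submanifold $V+a$, which is still tangent to $v$ and submersive over $Z$.

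\medskip
{\bf Step 2}: {\it we push $Y\cap E$ along the rational curves.}
The vector $v(e)$ is vertical, tangent to $V$ and transverse to $E$. Hence, near $e$, $V\cap E$ is a manifold of dimension $n$ which is submersive over $Z$. The component $D$ of $Y\cap E$ containing this germ has dimension $n$, and $\pi(D)=Z$.

Let $(c,t)\in Q\times\mathbb{P}^1$ be a point over $e$ where $\phi$ is \'etale. Let $D'$ be a component of $\phi^{-1}(D)$ through $(c,t)$; it dominates $D$. Let $P\subset Q$ be the closure of the projection of $D'$, and put
$$Y'=\overline{\phi(P\times\mathbb{P}^1)}.$$
This variety has dimension $\leq n+1$, and contains both $D$ and the curve $R=\phi(\{c\}\times\mathbb{P}^1)$.

Let $w\neq0$ be the image under $d\phi$ of a tangent vector to $\{c\}\times\mathbb{P}^1$ at $(c,t)$. As $\mathbb{P}^1$ has no nonzero holomorphic $1$-form, $\phi^*\sigma$ is pulled back from $Q$, so that $T_{E,e}=w^\perp$. By Step 1,
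$$df(\pi_*w)=\sigma(v(e),w)\neq0.$$
Thus $\pi(R)\not\subset Z$. It follows that $\pi(Y')\supsetneq Z$, and that $\dim Y'=n+1$ since $Y'\supsetneq D$.

Finally, let $\widetilde{P}$ be a smooth projective model of $P$. The pull-back of $\sigma$ to $\widetilde{P}\times\mathbb{P}^1$ comes from a $2$-form $\tau$ on $\widetilde{P}$. On a smooth projective model of $D'$, the pull-backs of $\tau$ and $\sigma$ coincide. This form is of surface type and has square zero, because $\phi(D')\subset Y$. As $D'$ dominates $P$, the same holds for $\tau$, hence for $\sigma$ on $Y'$. So $Y'$ is admissible, which contradicts the maximality of $\dim Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{uniruled}, we may assume that no uniruled prime divisor $D$ dominates $B$. Then $q(D,l)=0$ for all such $D$, by Lemma \ref{ample}.

We use the following result of Huybrechts \cite[Proposition 4.2 and its proof]{huybrechts}: a class in the closure of the positive cone lies in the closure $\overline{\mathcal{BK}}$ of the birational K\"ahler cone if and only if it pairs nonnegatively under $q$ with all uniruled divisors, and it then pairs nonnegatively with all effective divisors. The class
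$$l'=2q(h,l)\,h-q(h)\,l$$
satisfies
$$q(l')=0,\qquad q(l',h)=q(h,l)q(h)>0,\qquad q(l',l)=2q(h,l)^2>0,$$
and $q(l',D)=2q(h,l)q(h,D)\geq0$ for every uniruled prime divisor $D$. So $l'$ belongs to $\overline{\mathcal{BK}}$, as does the nef class $l$.

In case \ref{c2}, write $\theta=rl+r'l'$. Pairing with $l$ and $l'$ gives $r,r'\geq0$. Hence $q(\theta)=2rr'q(l,l')\geq0$, a contradiction.

In case \ref{c1}, the isotropic class $l'$ lies on the boundary of $\overline{\mathcal{BK}}$, so Conjecture \ref{syz} provides a map $\pi':X\dashrightarrow X'\rightarrow B'$ with Lagrangian general fibers. As $X$ and $X'$ are isomorphic in codimension $1$, a multiple of $l'$ is the class of the pull-back under $\pi'$ of a hyperplane section of $B'$. This divisor dominates $B$, since $q(l',l)\neq0$. Thus $\pi'$ is not constant on the general fiber of $\pi$, and Proposition \ref{second} applies.
\end{proof}

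\subsection{The case of a Lagrangian covered fourfold}

\begin{proof}[Proof of Theorem \ref{four}]
Let $f:L\rightarrow B$, $\Phi:L\rightarrow X$ be the covering. By Stein factorization, we may assume that $f$ has connected fibers. Choose an irreducible curve $C\subset B$ through two general points. The surfaces $\Phi(L_c)$, for $c$ general in $C$, sweep out a prime divisor $D\subset X$. It is good by Corollary \ref{curve}, so $\Phi^*\sigma$ is of surface type on each component of $W=\Phi^{-1}(D)$.

Since $\rho(X)=1$, $D$ is ample. For general $b$, the curve $W_b$ is thus the support of a divisor $\Delta$ on the surface $L_b$ with $\Delta^2>0$. Let $K\subset{\rm Alb}(L_b)$ be the abelian subvariety generated by the differences of points on a same component of $W_b$. The map $L_b\rightarrow{\rm Alb}(L_b)/K$ contracts these components, so the pull-back $M$ of an ample class satisfies $M\cdot\Delta=0$ and $M^2\geq0$. By the Hodge index theorem, $M$ is numerically trivial. The map is therefore constant, that is, $K={\rm Alb}(L_b)$. By Proposition \ref{reduction}, $\Phi^*\sigma$ is of surface type, and so $X$ is good.
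\end{proof}

\begin{thebibliography}{99}
\bibitem{acls} G. Ancona, M. Cavicchi, R. Laterveer, G. Sacc\`a. Relative and absolute Lefschetz standard conjectures for some Lagrangian fibrations, arXiv:2304.00978.
\bibitem{charles} F. Charles. Remarks on the Lefschetz standard conjecture and hyperk\"ahler varieties, Comment. Math. Helv. 88 (2013), 449--468.
\bibitem{em} P. Engel, M. Mauri. Hyperk\"ahler SYZ conjecture, arXiv:2610.12277.
\bibitem{fujiki} A. Fujiki. On the de Rham cohomology group of a compact K\"ahler symplectic manifold, Adv. Stud. Pure Math. 10 (1987), 105--165.
\bibitem{gong} T. Gong. On potential density of rational points on hyperkahler varieties, arXiv:2611.00311.
\bibitem{hs} M. Hartlieb, S. Shah. Equivalences via twisted hyperholomorphic sheaves from transverse Lagrangian fibrations, arXiv:2608.13403.
\bibitem{huybrechts} D. Huybrechts. The K\"ahler cone of a compact hyperk\"ahler manifold, Math. Ann. 326 (2003), 499--513.
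\bibitem{kleiman} S. Kleiman. Algebraic cycles and the Weil conjectures, in {\it Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland (1968), 359--386.
\bibitem{lin} H.-Y. Lin. Lagrangian constant cycle subvarieties in Lagrangian fibrations, arXiv:1510.01437.
\bibitem{matsushita} D. Matsushita. On deformations of Lagrangian fibrations, in {\it K3 surfaces and their moduli}, Progr. Math. 315 (2016), 237--243.
\bibitem{oguiso} K. Oguiso. Picard number of the generic fiber of an abelian fibered hyperk\"ahler manifold, Math. Ann. 344 (2009), 929--937.
\bibitem{oai} OpenAI. The strong hyperk\"ahler SYZ conjecture, preprint (2026), github.com/openai/math.
\bibitem{riess} U. Rie{\ss}. On Beauville's conjectural weak splitting property, Int. Math. Res. Not. (2016), no. 20.
\bibitem{voisin} C. Voisin. On the Lefschetz standard conjecture for Lagrangian covered hyper-K\"ahler varieties, Adv. Math. 396 (2022), arXiv:2007.11872. (We follow the numbering of the arXiv version.)
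\bibitem{triangle} C. Voisin. Triangle varieties and surface decomposition of hyper-K\"ahler manifolds, arXiv:1810.11848.
\end{thebibliography}
\end{document}
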